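# Convergent thermal quasi-particle theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Hirata's thermal quasi-particle hierarchy is thermodynamically consistent, but whether it converges to exact thermodynamics was left unsettled. It is shown here that in general it does not: every member from the second onward errs at second order in the interaction strength $\lambda$. A hierarchy that does converge is then constructed for electrons in a finite basis. It retains the Fermi–Dirac occupancies, the variational principle, all thermodynamic relations, and size-consistency. Its self-energy is bounded independently of temperature, and for bounded orbital degeneracy each member can be evaluated at polynomial cost. For small $\lambda$, the $n$th member is proved to have a unique solution. Its grand potential, internal energy, chemical potential, entropic term $TS$, and quasi-particle energies are in error by at most $C_n|\lambda|^{n+1}$. The constant $C_n$ is independent of temperature and electron number, even for an open-shell reference, for which finite-temperature perturbation theory can diverge. One version of the hierarchy terminates at thermal full configuration interaction for every $\lambda$. The limiting quasi-particle energies are exponential averages of exact electron-attachment energies.

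## I. Introduction

Thermal quasi-particle theory, introduced by Hirata [1], adds electron correlation to thermal Hartree–Fock (HF) theory without giving up the orbital picture. Its $n$th member, QP($n$), combines the Fermi–Dirac entropy with a perturbative internal energy. The derivatives of that energy with respect to the occupancies serve as orbital energies.

The theory omits the anomalous diagrams of Kohn and Luttinger [2], because they can make its self-energy diverge at low temperature. Reference 1 therefore cautions that the hierarchy may fail to approach thermal full configuration interaction (FCI). Finite-temperature many-body perturbation theory (MBPT) [3] keeps these diagrams, but for a degenerate reference its radius of convergence can shrink to zero with the temperature [4,5]. The remedy proposed in Ref. 6 requires changing the reference.

The closest all-order results are those of Balian and De Dominicis [7] and Wellenhofer [8], who obtained Fermi-liquid relations order by order in the thermodynamic limit. As Ref. 8 explains, that scheme is confined to this limit beyond second order, while the alternative of Balian, Bloch, and De Dominicis [9] has no zero-temperature limit. Formally exact thermal functionals of the density or density matrix also exist [10,11], and Gould *et al.* [12] recently established a thermal Janak theorem in generalized Kohn–Sham theory. These formulations do not supply approximations with errors controlled at all temperatures.

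In this article, we construct such approximations, which we call cluster quasi-particle theory, CQP($n$). The anomalous diagrams describe correlated fluctuations of quasi-particle numbers. We sum them exactly within every cluster of at most $n$ shells, at fixed mean occupancies. The main result is the temperature-independent error bound of Eqs. (27) and (28).

Several ingredients are established ones. They are unitary block diagonalization [13,14], incremental expansions [15], cluster free energies [16], and expansions at fixed mean occupancies [17]. What is new, to our knowledge, is the hierarchy built from them and the proof of its uniform accuracy. The work is entirely analytical.

## II. Convergent thermal quasi-particle theory

### A. Quasi-particle Hamiltonian

Set $k_\text{B}=1$ and $\beta=1/T$. On the Fock space of $M$ spinorbitals, let

$$H=H_0+\lambda V,\qquad H_0=\sum_{a=1}^{L}e_aN_a. \tag{1}$$

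Here $N_a$ counts the electrons in shell $a$, a set of $g_a$ degenerate spinorbitals, and $N=\sum_aN_a$. The Hermitian operator $V$ has constant, one-electron, and two-electron parts.

We assume that the shell energies have no accidental resonance:

$$\sum_a m_ae_a\neq0 \tag{2}$$

for every nonzero integer vector with $\sum_am_a=0$ and $|m_a|\le g_a$. In particular, $\Delta=\min_{a\ne b}|e_a-e_b|>0$. Spin degeneracy, spatial degeneracy, and partly filled shells are all allowed. Condition (2) excludes only finitely many hyperplanes. Any $H$ can be partitioned so that it holds, by moving an arbitrarily small one-electron term into the perturbation.

Kato's unitary transformation [13] gives, for every real $\lambda$,

$$\mathcal U^\dagger H\,\mathcal U=H_0+W,\qquad [W,H_0]=[W,N]=0. \tag{3}$$

By Eq. (2), $W$ commutes with every $N_a$. We call a Hermitian operator with this property *admissible*. Such operators are even in the fermion operators of each shell, so the shells can be treated as ordinary tensor factors.

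For any quantity $x(B)$ that depends on a set $B$ of shells, define its increments by

$$\mathcal I_A[x(B)]=\sum_{B\subseteq A}(-1)^{|A|-|B|}x(B). \tag{4}$$

Their sum over all $A$ is the value of $x$ on the full set. Let $V_B$ retain only the terms of $V$ whose orbitals all lie in $B$, and let $W(V_B)$ be the corresponding $W$. Appendix A proves four properties.

**(W1)** $W$ is real-analytic in $\lambda$, and $\|W\|\le|\lambda|\,\|V\|$. Its series $\sum_{k\ge1}\lambda^kW^{(k)}$ has a radius of convergence $\lambda_c>0$.

**(W2)** $W^{(k)}$ is at most a $(k+1)$-electron operator. If $V_\omega$ is the part of $V$ that raises $H_0$ by $\omega$, then

$$W^{(1)}=V_0,\qquad W^{(2)}=-\sum_{\omega\ne0}\frac{V_\omega^\dagger V_\omega}{\omega}. \tag{5}$$

**(W3)** $W$ is additive for noninteracting fragments, even if their union violates Eq. (2).

**(W4)** $\mathcal I_A[W(V_B)]$ has no terms of order $k<|A|/2$.

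We use either of two approximations to $W$:

$$W^{[n]}=\sum_{k=1}^n\lambda^kW^{(k)}\ \ \text{(perturbative)},\qquad
W^{[n]}=\sum_{|A|\le2n}\mathcal I_A[W(V_B)]\ \ \text{(incremental)}. \tag{6}$$

Both are admissible and real-analytic, vanish at $\lambda=0$, and differ from $W$ by $O(\lambda^{n+1})$. By (W1), the incremental one has a norm bound that involves no energy denominators.

### B. Independent quasi-particles

For occupancies $0<f_a<1$, define

$$\rho_f=\prod_a\rho_a,\quad \rho_a=f_a^{N_a}(1-f_a)^{g_a-N_a},\quad
S_0=-\sum_ag_a\left[f_a\ln f_a+(1-f_a)\ln(1-f_a)\right]. \tag{7}$$

Write $f_p^-$ for the occupancy of spinorbital $p$, and $f_p^+=1-f_p^-$. Wick's theorem gives

$$\operatorname{Tr}\rho_fV_\omega^\dagger V_\omega=\delta_{\omega0}(\operatorname{Tr}\rho_fV)^2+\sum_{pq}^{\omega}|F_{qp}|^2f_p^-f_q^++\frac14\sum_{pqrs}^{\omega}|\langle rs\|pq\rangle|^2f_p^-f_q^-f_r^+f_s^+. \tag{8}$$

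The sums run over excitations of energy $\omega$. Also, $F_{qp}=v_{qp}+\sum_r\langle qr\|pr\rangle f_r^-$, with $v$ the one-electron part of $V$. Equation (8) remains true when the occupancies within a shell differ.

By Eqs. (5) and (8), $\operatorname{Tr}\rho_fW^{(2)}$ is the $\langle E^{(2)}\rangle$ of Ref. 1. More generally, the $\rho_f$ of Eq. (7) is constant on each degenerate subspace, so $\operatorname{Tr}\rho_fW^{(k)}$ is the thermal average of the $k$th-order energy corrections. Hirata's functional is thus

$$\Omega^{\text{QP}(n)}[f]=\operatorname{Tr}\rho_f\left(H_0+W^{[n]}-\mu N\right)-TS_0, \tag{9}$$

with the perturbative $W^{[n]}$.

At fixed $T$ and $\mu$, and for every $2\le n\le\infty$, its minimum obeys

$$\Omega^{\text{QP}(n)}-\Omega^\text{FCI}\ \ge\ \frac{\beta\lambda^2}{4}\sum_{pq}\langle pq\|pq\rangle^2f_p^-f_p^+f_q^-f_q^++O(\lambda^3), \tag{10}$$

where the occupancies are those of zeroth order.

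To verify this, note that $W$ commutes with $H_0-\mu N$. In terms of zeroth-order averages,

$$\Omega^\text{FCI}=\Omega^{(0)}+\langle W\rangle-\tfrac12\beta\lambda^2\operatorname{Var}V_0+O(\lambda^3).$$

Now minimize Eq. (9) over independent $f_p^-$. The zeroth-order Hessian is $T\delta_{pq}/(f_p^-f_p^+)$, and the first-order gradient is $\lambda F_{pp}$. The result is the same expression with $\operatorname{Var}V_0$ replaced by $\sum_pF_{pp}^2f_p^-f_p^+$. Constraining occupancies to be equal within a shell can only raise it. All remaining terms of the variance in Eq. (8) are nonnegative, and those with $\{r,s\}=\{p,q\}$ give Eq. (10).

Hence QP($n$) does not converge to thermal FCI for small $\lambda\ne0$ if even one $\langle pq\|pq\rangle$ is nonzero.

The error can be larger when the temperature is allowed to vary. Take a single shell with $H=\lambda(n_\uparrow-\frac12)(n_\downarrow-\frac12)$ and $\mu=0$. Then

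$$\Omega^\text{FCI}=-T\ln4-T\ln\cosh(\beta\lambda/4). \tag{11}$$

For $T\ge|\lambda|/4$, the QP($n$) functional is convex, with minimum $-T\ln4$. Its error at $T=|\lambda|/4$ is $\frac14|\lambda|\ln\cosh1$, which is of first order. MBPT($n$) is the Taylor polynomial of Eq. (11), and it diverges as $T\to0$ for every $n\ge2$.

### C. Infinite order

For admissible $X$, define the interaction free energy

$$\Phi[f;X]=\min_{\rho\to f}\left\{\operatorname{Tr}\rho X+T\,D(\rho\|\rho_f)\right\}. \tag{12}$$

The minimum is over density operators with $\operatorname{Tr}\rho N_a=g_af_a$. For these, the relative entropy $D(\rho\|\rho_f)=\operatorname{Tr}\rho(\ln\rho-\ln\rho_f)$ equals $S_0-S(\rho)$, where $S(\rho)=-\operatorname{Tr}\rho\ln\rho$.

An equivalent form is

$$\Phi[f;X]=\max_\sigma\Big\{\sum_ag_af_a\sigma_a-T\ln\operatorname{Tr}\rho_f\,e^{-\beta(X-\sum_a\sigma_aN_a)}\Big\}. \tag{13}$$

The function in braces is strictly concave. It tends to $-\infty$ at infinity because $0<f_a<1$. At its maximum, the state $\rho_*\propto\rho_fe^{-\beta(X-\sum\sigma_aN_a)}$ satisfies the constraints. For any other constrained $\rho$, the expression in Eq. (12) exceeds Eq. (13) by $TD(\rho\|\rho_*)\ge0$. This proves the equivalence.

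Stationarity then gives

$$\frac{\partial\Phi}{\partial f_a}=g_a\sigma_a,\qquad \frac{\partial\Phi}{\partial T}=S_0-S(\rho_*),\qquad \delta_X\Phi=\operatorname{Tr}\rho_*\,\delta X. \tag{14}$$

For all $f$ and $T$,

$$|\sigma_a|\le2\|X\|. \tag{15}$$

Indeed, the probability of $N_a=m$ in $\rho_*$ has the form $P(m)=\binom{g_a}{m}z^mh(m)$, with $z=e^{\beta\sigma_a}f_a/(1-f_a)$. Up to normalization, $h(m)$ is an average of $e^{-\beta X}$. Each ratio $h(m+1)/h(m)$ therefore lies between $e^{-2\beta\|X\|}$ and $e^{2\beta\|X\|}$. Sum the identity

$$(m+1)P(m+1)=z\,(g_a-m)P(m)\,\frac{h(m+1)}{h(m)}$$

over $0\le m<g_a$ and use $\langle N_a\rangle=g_af_a$. This shows that $e^{-\beta\sigma_a}$ is a weighted mean of these ratios, which proves Eq. (15).

Now consider

$$\Omega[f;X]=\sum_ag_a(e_a-\mu)f_a+\Phi[f;X]-TS_0. \tag{16}$$

It equals $\min_{\rho\to f}\{\operatorname{Tr}\rho(H_0+X-\mu N)-TS(\rho)\}$. By the Gibbs variational principle, its minimum is the exact grand potential of $H_0+X$, and at that minimum $\rho_*$ is the Gibbs state. With $X=W$, it reproduces thermal FCI.

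The functional is strictly convex. Put $x_a=\beta\sigma_a+\ln[f_a/(1-f_a)]$, so that $\rho_*\propto e^{\sum x_aN_a-\beta X}$ and $\partial\Omega/\partial f_a=g_a(e_a-\mu+Tx_a)$. The matrix $\Gamma_{ab}=\partial(g_af_a)/\partial x_b$ is the positive-definite covariance matrix of the $N_a$ in $\rho_*$. Thus

$$\frac{\partial^2\Omega}{\partial f_a\partial f_b}=T\,g_a(\Gamma^{-1})_{ab}\,g_b. \tag{17}$$

### D. $n$th order

Let $\mathbb E_aX=\operatorname{Tr}_a(\rho_aX)$ be the average over shell $a$. The operator $X_B=\prod_{a\notin B}\mathbb E_aX$ describes cluster $B$ in the mean field of the other shells. It obeys $\|X_B\|\le\|X\|$. The shells outside $B$ factor out of $\Phi[f;X_B]$, with $\sigma_a=0$.

Define

$$\phi_A=\mathcal I_A\big[\Phi[f;W^{[n]}_B]\big],\qquad \Phi_n=\sum_{|A|\le n}\phi_A. \tag{18}$$

The CQP($n$) grand potential is the minimum of

$$\Omega_n[f]=\sum_ag_a(e_a-\mu)f_a+\Phi_n-TS_0. \tag{19}$$

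Since $\phi_\emptyset=\operatorname{Tr}\rho_fW^{[n]}$, keeping only the empty cluster returns Eq. (9).

Because $\partial S_0/\partial f_a=-g_a\ln[f_a/(1-f_a)]$, stationarity is equivalent to

$$f_a=\frac1{1+e^{\beta(\epsilon_a-\mu)}},\qquad \epsilon_a=e_a+\Sigma_a,\qquad \Sigma_a=\frac1{g_a}\frac{\partial\Phi_n}{\partial f_a}. \tag{20}$$

The remaining thermodynamic functions are

$$\bar N=\sum_ag_af_a,\qquad S=S_0-\frac{\partial\Phi_n}{\partial T},\qquad U=\sum_ag_ae_af_a+\Phi_n-T\frac{\partial\Phi_n}{\partial T}, \tag{21}$$

with the derivatives taken at fixed $f$. Along any differentiable branch of solutions,

$$\Omega_n=U-\mu\bar N-TS,\qquad -\frac{\partial\Omega_n}{\partial\mu}=\bar N,\qquad -\frac{\partial\Omega_n}{\partial T}=S. \tag{22}$$

The first relation follows by substitution. In the other two, the implicit dependence through $f$ drops out by stationarity.

The self-energy has no Kohn–Luttinger divergence. For all $f$, $T$, and $\lambda$,

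$$|\Sigma_a|\le K_n\|W^{[n]}\|,\qquad K_n=2\sum_{k=0}^n2^k\binom Lk. \tag{23}$$

To see this, consider one of the $K_n/2$ terms $\Phi[f;X_B]$ in Eq. (18), with $X=W^{[n]}$. If $a\in B$, its derivative with respect to $f_a$ is $g_a\sigma_a$, which is bounded by $2g_a\|X\|$. If $a\notin B$, the derivative is $\operatorname{Tr}\rho_*\,\partial X_B/\partial f_a$. This has the same bound, because $\partial\rho_a/\partial f_a$ has trace norm at most $2g_a$.

Thus $\Phi_n$ has a bounded gradient, whereas $S_0$ has an infinite slope at $f_a=0$ and $1$. The minimum of Eq. (19) is therefore interior, and Eq. (20) always has a solution.

The theory is size-consistent. Consider noninteracting fragments, each obeying Eq. (2), with their shells kept distinct. By (W3), $W^{[n]}$ is additive, and by Eq. (13), so is $\Phi[f;W_B^{[n]}]$. Every increment that straddles fragments then vanishes, and $\Omega_n$ is additive.

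Let $g=\max_ag_a$. Evaluating $\Phi_n$ involves $O(L^n)$ clusters. Each requires a diagonalization of dimension at most $2^{ng}$ and a concave maximization in at most $n$ variables. By (W4), either form of $W^{[n]}$ consists of $O(L^{2n})$ terms on at most $2n$ shells each. The cost is thus polynomial in $M$ at fixed $n$ and $g$.

### E. Second order

Write $\Phi_B=\Phi[f;W_B^{[2]}]$. The second-order functional is

$$\Phi_{n=2}=\sum_{a<b}\Phi_{\{a,b\}}-(L-2)\sum_a\Phi_{\{a\}}+\tfrac12(L-1)(L-2)\,\Phi_\emptyset. \tag{24}$$

Each of the $O(L^4)$ terms of $W^{[2]}$ enters a bounded number of the components in Eq. (B3), from which the cluster operators are assembled. At bounded $g$, one evaluation therefore costs $O(M^4)$, as it does in QP(2).

For two nondegenerate spinorbitals, the increment has the Bethe form [16]. Let $J$ be the coefficient of $n_pn_q$ in $W^{[2]}_{\{p,q\}}$, and let $\chi=\langle n_pn_q\rangle$. The four occupation probabilities are

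$$P=(\chi,\ f_p-\chi,\ f_q-\chi,\ 1-f_p-f_q+\chi).$$

Denote by $P^0$ their values at $\chi=f_pf_q$. Equation (12) gives

$$\phi_{\{p,q\}}=J(\chi-f_pf_q)+T\sum_{i=1}^4P_i\ln\frac{P_i}{P_i^0}, \tag{25}$$

where $\chi$ is the root, with all $P_i>0$, of

$$\chi(1-f_p-f_q+\chi)=e^{-\beta J}(f_p-\chi)(f_q-\chi). \tag{26}$$

For small $\beta J$, the leading term of Eq. (25) is $-\frac12\beta J^2f_p^-f_p^+f_q^-f_q^+$. This is the anomalous term whose absence produces Eq. (10). As $T\to0$ with $J>0$, Eq. (25) instead tends to the finite value $-J\min(f_p^-f_q^-,f_p^+f_q^+)$.

## III. Analytical results

### A. Thermodynamic functions

Let $\epsilon_a^\text{FCI}=e_a+\sigma_a$ be the quasi-particle energy at the minimum of the exact functional $\Omega[f;W]$.

**Theorem.** *Fix $H_0$ obeying Eq. (2), $V$, an order $n\ge2$, and either choice in Eq. (6). There are constants $\lambda_n>0$ and $C_n$, independent of $T$, $\mu$, and $\bar N$, with the following property. For $|\lambda|\le\lambda_n$, every $T>0$, and every $\mu$, Eq. (20) has exactly one solution. It depends smoothly on $T$ and $\mu$, and*

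$$|\Omega_n-\Omega^\text{FCI}|+T|S-S^\text{FCI}|+\max_a|\epsilon_a-\epsilon_a^\text{FCI}|\le C_n|\lambda|^{n+1}. \tag{27}$$

*If $\bar N\in(0,M)$ is prescribed instead of $\mu$, the solution is again unique, Eq. (27) holds, and*

$$|\mu-\mu^\text{FCI}|+|U-U^\text{FCI}|\le C_n|\lambda|^{n+1}. \tag{28}$$

The proof has five steps. Throughout, $|\lambda|\le1$, and $C$ denotes constants that depend only on $H_0$, $V$, and $n$. We write $q_a=\min(f_a,1-f_a)$ and $\partial_a=\partial/\partial f_a$.

*Step 1: Location of the solutions.* Choose $\lambda_n$ so small that Eq. (23) gives $|\Sigma_a|\le\Delta/4$. Every solution then lies in the box $\mathcal B$ of Fermi–Dirac occupancies with $|\epsilon_a-e_a|\le\Delta/4$.

At most one shell has $|e_a-\mu|<\Delta/2$. Call it the frontier shell. Every other shell obeys $q_a\le e^{-\beta\Delta/4}$ throughout $\mathcal B$.

*Step 2: Size of the omitted clusters.* Put $\tau=\sum_{|A|>n}\phi_A$, so that $\Omega_n[f]=\Omega[f;W^{[n]}]-\tau$. Let $\mathcal D$ be any of $1$, $T\partial_T$, $\partial_b$, and $\partial_b\partial_c$. Appendix B proves that, for $|A|>n$,

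$$|\mathcal D\phi_A|\le C|\lambda|^{n+1}(1+\beta)^ne^{C\beta|\lambda|}\,q_a. \tag{29}$$

Here $a$ is any shell of $A$ whose occupancy is not differentiated. The bound also always holds without the factor $q_a$.

Since $|A|\ge3$, we can choose $a$ different from both $b$ and the frontier shell. This handles every $\mathcal D$ except $\partial_b\partial_c$ with $b\ne c$. In that case, $\sqrt{q_bq_c}\le e^{-\beta\Delta/8}$ on $\mathcal B$.

Reduce $\lambda_n$ so that $C\lambda_n\le\Delta/32$ in the exponent of Eq. (29). Since $(1+\beta)^ne^{-\beta\Delta/32}$ is bounded, we obtain on $\mathcal B$

$$|\tau|+|T\partial_T\tau|+\sum_b|\partial_b\tau|+\sum_{bc}\sqrt{q_bq_c}\,|\partial_b\partial_c\tau|\le C|\lambda|^{n+1}e^{-\beta\Delta/16}. \tag{30}$$

Thus each omitted cluster contains a shell whose fluctuations freeze out faster than the anomalous factors grow.

*Step 3: Uniqueness.* By Eqs. (17) and (B2), the Hessian of $\Omega[f;W^{[n]}]$ is at least $Te^{-C\beta|\lambda|}\operatorname{diag}(1/q_a)$. By Eq. (30), the Hessian of $\tau$, measured relative to this matrix, has norm at most

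$$C\beta|\lambda|^{n+1}e^{(C|\lambda|-\Delta/16)\beta}.$$

After a further reduction of $\lambda_n$, this is below $1/2$ for every $\beta$. Hence $\Omega_n$ has a positive-definite Hessian on the convex set $\mathcal B$.

The solution is therefore unique, and it is smooth by the implicit function theorem. Positivity of the Hessian also gives $d\bar N/d\mu>0$. Since $\Sigma_a$ is bounded, $\bar N$ runs from $0$ to $M$, so it determines $\mu$ uniquely.

*Step 4: Exactness for a nearby Hamiltonian.* Evaluate the numbers $y_a=\partial_a\tau/g_a$ at the solution, and set

$$H'=H_0+W^{[n]}-\sum_ay_aN_a. \tag{31}$$

By Eq. (12), the exact functional of $H'$ is $\Omega[f;W^{[n]}]-\sum_ag_ay_af_a$. It is strictly convex, and it is stationary at the CQP($n$) solution. The CQP($n$) values of $f_a$, $\epsilon_a$, and $\bar N$ are consequently the exact ones of $H'$ at the same $T$ and $\mu$.

Let $\Omega'$ and $S'$ be the exact grand potential and entropy of $H'$. Equations (14), (19), and (21) give

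$$\Omega_n=\Omega'+\sum_af_a\partial_a\tau-\tau,\qquad S=S'+\partial_T\tau. \tag{32}$$

By Eqs. (6) and (30), $\eta\equiv\|H'-H_0-W\|\le C|\lambda|^{n+1}$. The differences $\Omega_n-\Omega'$ and $T(S-S')$ obey the same bound.

*Step 5: Stability.* It remains to compare the exact thermodynamics of $H'$ with that of $H_0+W$. First take the same $\mu$ for both.

Both Hamiltonians conserve every $N_a$. By Weyl's inequality, their ordered eigenvalues in each sector of fixed $\{N_a\}$ differ by at most $\eta$. Corresponding Boltzmann factors $z_I=e^{-\beta(E_I-\mu N_I)}$ therefore differ by at most a factor $e^{\beta\eta}$, and the grand potentials differ by at most $\eta$. Moreover,

$$\epsilon_a-\mu=T\ln\frac{\sum_I(g_a-N_{a,I})z_I}{\sum_IN_{a,I}\,z_I}, \tag{33}$$

so the quasi-particle energies differ by at most $2\eta$.

For the entropy, interpolate the eigenvalues linearly over a unit interval. The probabilities obey $|\dot P_I|\le2\beta\eta P_I$. Hence

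$$T|\dot S|=T\Big|\sum_I\dot P_I\ln P_I\Big|\le2\eta S\le2\eta M\ln2.$$

Together with Step 4, this proves Eq. (27) at given $\mu$.

At given $\bar N$, the chemical potential of either Hamiltonian is the zero of

$$r(\mu)=T\ln\frac{\sum_{N_I>\bar N}(N_I-\bar N)z_I}{\sum_{N_I<\bar N}(\bar N-N_I)z_I}.$$

The derivative $dr/d\mu$ is a mean of integers above $\bar N$ minus a mean of integers below it, so it is at least $1$. The two functions $r$ differ by at most $2\eta$. Their zeros therefore differ by at most $2\eta$.

The two operators $H-\mu N$ now differ by at most $(2M+1)\eta$, and the preceding estimates apply with this in place of $\eta$. Finally, $U=\Omega+\mu\bar N+TS$ gives Eq. (28). This completes the proof.

The same argument establishes convergence beyond small coupling. For $n\ge L$, we have $\tau=0$, and $\Omega_n$ is strictly convex for every real $\lambda$. Step 5 then bounds all the errors by $\|W-W^{[n]}\|$ times a constant that depends only on $M$. There are two consequences:

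- The perturbative hierarchy converges geometrically to thermal FCI whenever $|\lambda|<\lambda_c$, uniformly in temperature and electron number.
- The incremental hierarchy equals thermal FCI at $n=L$ for every $\lambda$, even if the perturbation series diverges.

Table I summarizes the comparison with the earlier hierarchies.

**TABLE I.** Error in the grand potential for $n\ge2$. The failures in the first two rows follow from Eqs. (10) and (11).

| Theory | At fixed $T$ | Worst case over $T$ | Limit of the hierarchy |
|---|---|---|---|
| MBPT($n$) [3] | $O(\lambda^{n+1})$ | Unbounded | FCI, within a radius that can vanish as $T\to0$ |
| QP($n$) [1] | Order $\lambda^2$ | At least order $\lambda$ | Not FCI |
| CQP($n$) | $O(\lambda^{n+1})$ | $O(\lambda^{n+1})$ | FCI, uniformly in $T$, as specified above |

### B. Thermal quasi-particle energies

Let $S_\text{c}=S-S_0$ be the correlation entropy. Equations (20) and (21) imply

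$$\epsilon_a=\frac1{g_a}\frac{\partial(U-TS_\text{c})}{\partial f_a}.$$

This extends the thermal Janak theorem of Ref. 1, in which $S_\text{c}=0$.

The limiting energies also have a spectral meaning at every temperature. Let $b_p^\dagger=\mathcal Ua_p^\dagger\mathcal U^\dagger$ create a quasi-particle. For exact eigenstates $I$ and $J$ of $H$, with Gibbs probabilities $P_I$ and $P_J$, put

$$w_{JI}=\sum_{p\in a}|\langle J|b_p^\dagger|I\rangle|^2,\qquad \omega=E_J-E_I.$$

The attachment weights $P_Iw_{JI}$ sum to $g_a(1-f_a)$, and the removal weights $P_Jw_{JI}$ sum to $g_af_a$. Denote the normalized averages by $\langle\cdot\rangle_+$ and $\langle\cdot\rangle_-$, respectively. Since $P_J=P_Ie^{-\beta(\omega-\mu)}$ whenever $w_{JI}\ne0$,

$$\epsilon_a^\text{FCI}=-T\ln\langle e^{-\beta\omega}\rangle_+=T\ln\langle e^{\beta\omega}\rangle_-. \tag{34}$$

This is a quasi-particle form of Widom's insertion formula [18]. Jensen's inequality yields

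$$\langle\omega\rangle_-\le\epsilon_a^\text{FCI}\le\langle\omega\rangle_+. \tag{35}$$

The quasi-particle energy therefore lies between the mean removal and attachment energies of its shell.

The zero-temperature limit at fixed $\mu$ follows from Eq. (33):

$$\lim_{T\to0}(\epsilon_a^\text{FCI}-\mu)=\min_{N_{a,J}>0}(E_J-\mu N_J)-\min_{N_{a,I}<g_a}(E_I-\mu N_I). \tag{36}$$

Suppose the reference is closed-shell, with $|e_b-\mu|>2|\lambda|\,\|V\|$ for all $b$. By (W1), each minimum is then attained in the same sector as at $\lambda=0$. For an empty shell, $\epsilon_a^\text{FCI}$ tends to the lowest exact energy for attaching one quasi-particle to that shell. For a filled shell, it tends to minus the lowest exact energy for removing one. Equation (27) guarantees that CQP($n$) reproduces these limits through order $n$.

## IV. Conclusions

A convergent thermal quasi-particle hierarchy has been constructed. Its working equations are

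$$\Omega_n=\sum_ag_a(e_a-\mu)f_a+\sum_{|A|\le n}\phi_A-TS_0,$$

$$f_a=\frac1{1+e^{\beta(\epsilon_a-\mu)}},\qquad \epsilon_a=e_a+\frac1{g_a}\sum_{|A|\le n}\frac{\partial\phi_A}{\partial f_a}.$$

The empty cluster alone gives Hirata's theory, whose second-order error persists at every order. The nonempty clusters supply the missing correlation entropy while keeping the self-energy bounded. The resulting error is $O(\lambda^{n+1})$ uniformly in temperature, for closed and open shells alike.

These results concern a finite basis and, by size-consistency, ideal gases of molecules. The constants $C_n$ and $\lambda_n$ depend on the molecule and basis and have not been evaluated. In particular, we do not claim that $\lambda=1$ lies within the range of the theorem for any given molecule. The practical accuracy of CQP(2), and bounds uniform in the size of an interacting solid, remain to be determined.

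## Appendix A: Linked structure of the quasi-particle interaction

We use Rellich's theorem [13, Chap. II, Theorem 6.1]: the eigenvalues and eigenprojections of a finite Hermitian matrix $H_0+\lambda V$ can be continued analytically along the whole real axis.

Apply it in each sector of fixed $N$. Let $P_j(\lambda)$ be the total projector on the branches that originate from one joint eigenspace of $H_0$ and $N$. Define

$$K=\sum_jP_j'P_j,\qquad \mathcal U'=K\mathcal U,\qquad \mathcal U(0)=1, \tag{A1}$$

where primes denote derivatives with respect to $\lambda$.

Differentiating the projector identities gives $K^\dagger=-K$, $[K,P_j]=P_j'$, and $P_jKP_j=0$. Thus $\mathcal U$ is unitary and $\mathcal U^\dagger P_j(\lambda)\mathcal U=P_j(0)$. This proves Eq. (3).

Put $\mathcal PX=\sum_jP_j(0)XP_j(0)$, $G=\mathcal U^\dagger\mathcal U'$, and $\tilde V=\mathcal U^\dagger V\mathcal U$. Then $\mathcal PG=0$. Differentiating Eq. (3) gives $W'=[H_0+W,G]+\tilde V$. Separating its diagonal and off-diagonal blocks, and differentiating $\tilde V$, we find

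$$W'=\mathcal P\tilde V,\qquad [H_0,G]=-(1-\mathcal P)\tilde V-[W,G],\qquad \tilde V'=[\tilde V,G]. \tag{A2}$$

**Proof of (W1).** The first equation gives $\|W'\|\le\|V\|$. Let $d$ be the smallest spacing between distinct eigenvalues of $H_0$ at equal $N$. The resolvent series converges on circles of radius $d/2$ about these eigenvalues if $|\lambda|<d/(2\|V\|)$. In that complex disk the $P_j$ are analytic, and by Eq. (A1) so are $\mathcal U$, $\mathcal U^{-1}$, and $W$.

**Proof of (W2).** Equations (A2) determine all Taylor coefficients recursively. They express $W^{(k)}$ through nested commutators of $k$ factors of $V$, interspersed with $\mathcal P$ and the inverse of $[H_0,\cdot\,]$ on off-diagonal blocks. These two maps multiply each fermion monomial by a number.

A commutator of $r$- and $s$-electron operators is at most an $(r+s-1)$-electron operator. Hence $W^{(k)}$ has rank at most $k+1$. The first step gives $G(0)=-\sum_{\omega\ne0}V_\omega/\omega$ and $W^{(2)}=\frac12\mathcal P[V,G(0)]$, which is Eq. (5).

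**Proof of (W3).** For two fragments, each $P_j$ is a sum of products $P_i^{\text I}P_l^{\text{II}}$ with given total zeroth-order energy and electron number. Within one such sum, either index determines the other. Substitution in Eq. (A1) therefore gives $K=K^{\text I}+K^{\text{II}}$. Thus $\mathcal U$ factorizes and $W$ is additive. In particular, $W(V_B)$ acts only on $B$.

**Proof of (W4).** The recursion writes $W^{(k)}$ as a sum of products of $k$ terms of $V$, with coefficients that depend only on $H_0$ and the orbital indices. Restricting to $V_B$ deletes the products that touch a shell outside $B$. The increment for $A$ thus retains only products that touch exactly the shells in $A$.

Each nonzero product commutes with $H_0$ and $N$, and hence with every $N_a$. It therefore has at least two fermion operators in each shell that it touches. Since it has at most $4k$ operators, $|A|\le2k$.

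## Appendix B: Low-temperature bound on the increments

We prove Eq. (29). In the dimensionless variables $u=\beta X$ and $s=\beta\sigma$, we have $\Phi=T\psi(f,u)$, where

$$\psi(f,u)=\max_s\Big\{\sum_ag_af_as_a-\ln Z\Big\},\qquad Z=\operatorname{Tr}\rho_f\,e^{\sum_as_aN_a-u}. \tag{B1}$$

Put $\psi_A(f,u)=\mathcal I_A[\psi(f,u_B)]$, so that $\phi_A=T\psi_A(f,\beta W^{[n]})$.

### 1. Derivatives

Call a function of $(f,u)$ *tame* if it and each of its partial derivatives are bounded by $Ce^{C\|u\|}$, uniformly on $0<f_a<1$. The constant may depend on the order of the derivative. We show that $\psi$ is tame.

At the maximum, Eq. (15) gives $\|\sum_as_aN_a-u\|\le\kappa/2$, with $\kappa=2(2M+1)\|u\|$. Hence $Z\ge e^{-\kappa/2}$ and $e^{-\kappa}\rho_f\le\rho_*\le e^\kappa\rho_f$.

A variance is the minimum over $c$ of the mean-square deviation from $c$. Applying this to linear combinations of the $N_a$ yields the matrix inequalities

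$$e^{-\kappa}\Gamma_0\le\Gamma\le e^\kappa\Gamma_0,\qquad \Gamma_0=\operatorname{diag}\,[g_af_a(1-f_a)]. \tag{B2}$$

The maximizing $s$ solves

$$R_a\equiv\frac{\partial\ln Z}{\partial f_a}=\frac{\langle N_a\rangle-g_af_a}{f_a(1-f_a)}=0.$$

The Jacobian of this system is $\partial R_a/\partial s_b=\Gamma_{ab}/[f_a(1-f_a)]$. By Eq. (B2), its determinant is at least $e^{-L\kappa}$, however close $f$ is to the boundary.

The function $Z$ is a polynomial in $f$. By Duhamel's formula for derivatives of an exponential, every partial derivative of $Z$ in $(f,s,u)$ is bounded by $Ce^{\kappa/2}$ at the maximum. Every partial derivative of $\ln Z$ is then bounded by $Ce^{C\|u\|}$.

Repeated implicit differentiation and Cramer's rule express each derivative of $s(f,u)$ as a polynomial in these quantities, divided by a power of the Jacobian determinant. Hence $s$ and $\psi$ are tame.

The operator $u_B$ is polynomial in $f$ and linear in $u$, and $\|u_B\|\le\|u\|$. Therefore $\psi_A$ is tame, and so is $\tilde\psi_A=\psi_A-u\cdot\partial_u\psi_A$. In particular, these functions and all their derivatives extend continuously to $0\le f_a\le1$.

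### 2. Frozen shells

If $a\in A$ and $f_a$ is $0$ or $1$, then $\psi_A=0$.

Indeed, $\rho_a$ then projects on the empty or the full state of shell $a$. This state spans a one-dimensional eigenspace of $N_a$, which $u$ preserves. Hence $Z$ is unchanged when $u$ is replaced by $\mathbb E_au$.

The maximum in Eq. (B1) may be restricted to the compact set $|s_b|\le2\|u\|$, so it passes continuously to this boundary. Thus $\psi(f,u)=\psi(f,\mathbb E_au)$ there. For $a\notin B$, we have $u_B=\mathbb E_au_{B\cup\{a\}}$, and the terms $B$ and $B\cup\{a\}$ in $\psi_A$ cancel.

All derivatives of $\psi_A$ and $\tilde\psi_A$ with respect to $u$ and to $f_b$, $b\ne a$, also vanish on these two faces. By tameness and the mean-value theorem, they are bounded by $Cq_ae^{C\|u\|}$.

### 3. Perturbation order

At fixed $f$ and $T$, we have $\psi_A(f,\beta W)=O(\lambda^{|A|})$.

To prove this, use the Hoeffding decomposition [19],

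$$u^Y=\prod_{a\in Y}(1-\mathbb E_a)\prod_{a\notin Y}\mathbb E_a\,u,\qquad u_B=\sum_{Y\subseteq B}u^Y. \tag{B3}$$

By (W2) and conservation of each $N_a$, every normal-ordered monomial of $W^{(k)}$ touches at most $k+1$ shells. The map $1-\mathbb E_a$ annihilates a monomial that does not touch $a$. For $u=\beta W$, the component $u^Y$ is therefore of order at least $\max(1,|Y|-1)\ge|Y|/2$ in $\lambda$.

Expand $\psi$ about $u=0$ into multilinear terms in $u^{Y_1},\dots,u^{Y_k}$. Only terms with $Y_1\cup\dots\cup Y_k=A$ survive in $\psi_A$.

Suppose that a shell $a$ belongs to just one of these sets, say $Y_1$. At any linear combination of the other components, $\rho_*$ contains $\rho_a$ as a tensor factor. By Eq. (14), the derivative of $\psi$ there in the direction $u^{Y_1}$ is $\operatorname{Tr}\rho_*u^{Y_1}$. This is zero because $\mathbb E_au^{Y_1}=0$, so the multilinear term vanishes.

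In every surviving term, each shell of $A$ thus occurs at least twice. Its order in $\lambda$ is at least $\frac12\sum_i|Y_i|\ge|A|$, as claimed.

Since $W^{[n]}-W=O(\lambda^{n+1})$, it follows that for $|A|>n$ the Taylor coefficients of $\phi_A$ vanish through order $n$. They do so identically in $f$ and $T$, so the same holds for $\mathcal D\phi_A$.

### 4. Remainder

We have $T\partial_T\phi_A=T\tilde\psi_A(f,\beta W^{[n]})$. Each $\mathcal D\phi_A$ is therefore $T$ times a tame function evaluated at $u=\beta W^{[n]}(\lambda)$, where $\|u\|\le C\beta|\lambda|$.

Differentiate it $n+1$ times with respect to $\lambda$. Each resulting term is a product of three factors:

- $T\beta^j$, with $1\le j\le n+1$, which is at most $(1+\beta)^n$.
- Derivatives of $W^{[n]}$, which are bounded for $|\lambda|\le1$.
- A $j$th derivative of the tame function with respect to $u$, which is bounded by $Ce^{C\beta|\lambda|}$.

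By Sec. B 2, the last bound gains the factor $q_a$ if $a\in A$ and $f_a$ is not differentiated. Taylor's theorem, with the vanishing coefficients of Sec. B 3, now gives Eq. (29).
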